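# Optimal scaling and critical behavior of phase sensing with light from a driven collective spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light of a boundary time crystal of $N$ emitters with collective decay rate $\kappa$ carries quantum Fisher information (QFI) about an optical phase. At infinitely strong drive this QFI is known to grow as $\kappa TN^4/135$ with the measurement time $T$. Here we ask how far other drives can improve on this value. We prove that no coherent drive, however it depends on time, yields more than $\kappa T(N+1)^2(N+6)^2/7$, so the exponent four is optimal. The prefactor $1/135$ is not optimal: a train of $\pi$ pulses exceeds it by a factor of more than $2.66$. For a constant resonant drive we prove that the QFI scales as $N^{8/3}$ at the critical point, obtain matching upper and lower bounds through the crossover to $N^4$, and control the finite-size error in both phases. The proofs rest on an exact contraction property of collective decay that holds for every $N$ and every drive.

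## I. Introduction

The precision of an optical phase measurement is limited by the photon-number fluctuations of the probing light [1,2]. Driven many-body systems can generate such fluctuations continuously, which makes them candidate light sources for interferometry [2,3]. A simple example is the boundary time crystal (BTC) [4], an ensemble of coherently driven emitters that decay collectively. Above a critical drive its mean-field motion consists of a family of closed orbits, across which quantum noise causes slow diffusion [5,6]. The BTC has also been studied as a sensor of its own Rabi frequency [7,8].

Jirasek, Lesanovsky and Cabot [9] proposed the BTC as a light source. They found a QFI rate proportional to $N^4$ in the limit of infinite drive, and showed numerically that a perfect absorber [10,11] can extract it. He and Duan [12] subsequently obtained the large-$N$ photon-counting noise at finite drive above threshold. They describe their orbit averaging as formal and leave its control open. Tindall [13] constructed the oscillating modes with controlled errors, but with constants that grow toward threshold. These works do not determine the QFI exponent at the transition, nor what the same emitters can deliver under other drives.

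In this paper we address both questions. We bound the QFI for all time-dependent drives at finite $N$ and $T$. We then determine its scaling across the phase diagram of the BTC, including the critical window. Finally, we give a pulsed source that outperforms the BTC. All results are derived analytically in the appendices.

## II. Fundamental bound for an arbitrary drive

We consider $N$ emitters in the symmetric sector, with collective spin $\mathbf S$ of length $N/2$, evolving as

$$
\partial_t\rho=-i[\boldsymbol\Omega(t)\cdot\mathbf S,\rho]+\kappa\mathcal D[S_-]\rho=:\mathcal L_t\rho ,\tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. The real, piecewise continuous vector $\boldsymbol\Omega(t)$ describes arbitrary amplitude, phase and detuning. A sample applies $e^{-i\varphi\Lambda}$ to the emitted light, where $\Lambda$ counts the photons emitted up to time $T$. As in Ref. [9], our figure of merit is the QFI of the joint state of source and light [1,2],

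$$
F_\varphi(T)=4\,\mathrm{Var}\,\Lambda,\qquad f_\varphi=\limsup_{T\to\infty}F_\varphi(T)/T .\tag{2}
$$

Mixed initial states are understood to be purified. Every unbiased estimate of $\varphi$ has error $\delta\varphi\ge F_\varphi^{-1/2}$.

The photon flux is at most of order $\kappa N^2$. A rate beyond $N^4$ would therefore require a memory time that grows with $N$, as happens near first-order transitions [2]. We show that no drive can create such a memory.

Let $\mathcal J_a=[S_a,\cdot\,]$ be the superspin components [14]. Set $\mathcal M=\mathcal J_x^2+\mathcal J_y^2$ and $(A,B)=\mathrm{Tr}(A^\dagger B)/(N+1)$. For every operator $A$ and every drive (Appendix B),

$$
\mathrm{Re}\,(A,\mathcal J^2\mathcal L_t^\dagger A)=-\frac\kappa2\,(A,\mathcal J^2\mathcal MA).\tag{3}
$$

Both the drive and the superradiant drift, whose rate is of order $N\kappa$, drop out of this identity. Its classical counterpart is the invariance of $\int|\nabla w|^2$ under conformal maps of the Bloch sphere. Since $\mathcal M\ge1$ on traceless operators, the Liouvillian gap is at least $\kappa/2$ for every $N$ and every constant drive.

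Equation (3) leads to our first result. For all $N$, all $T$, every initial state and every drive,

$$
F_\varphi(T)\le\frac{\kappa T}{7}\,(N+1)^2(N+6)^2 .\tag{4}
$$

The bound thus covers chirps, pulse sequences, repeated superradiant bursts and entangled initial states.

## III. The boundary time crystal across its phase diagram

The BTC has the constant Hamiltonian $\omega S_x$ and the critical drive $\omega_c=N\kappa/2$. The main result of Ref. [9] is

$$
\lim_{\omega\to\infty}f_\varphi=\kappa N(N+2)\left[\frac{(N-1)(N+3)}{135}+\frac23\right].\tag{5}
$$

We use the variables $s=(N+1)/2$ and $r=\omega/(\kappa s)$, so that $r$ equals $\omega/\omega_c$ up to a factor $N/(N+1)$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with positive constants independent of $N$ and $r$.

*Time crystal regime.* Fix $r_0>1$. Uniformly for $r\ge r_0$ (Appendix D),

$$
f_\varphi=\kappa N^4\left[\alpha(r)+O(1/N)\right],\tag{6}
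$$

$$
\alpha(r)=\frac{2\cot^4\theta_0}{\theta_0}\int_0^{\theta_0}\frac{(\sin\theta-\theta\sin\theta_0/\theta_0)^2}{\sin^2\theta_0-\sin^2\theta}\,d\theta,\qquad \sin\theta_0=\frac1r .\tag{7}
$$

This coefficient is equivalent to the formal Fano factor of He and Duan [12]. Our contribution here is the proof and the uniform error bound. One has $0<\alpha(r)<1/135$, with $\alpha\to1/135$ as $r\to\infty$. Near threshold, $\alpha\simeq(32\ln2/\pi^2-2)(r^2-1)^2$.

*Critical window.* Orbit averaging fails near $r=1$, where the oscillation becomes as slow as the diffusion. Fix any $a>0$. For all sufficiently large $N$ and all $1-as^{-2/3}\le r\le2$, we prove (Appendix E)

$$
f_\varphi\asymp\kappa N^4\epsilon^2,\qquad \epsilon=\max\{r-1,\;s^{-2/3}\},\tag{8}
$$

with constants depending only on $a$. In particular,

$$
f_\varphi\asymp\kappa N^{8/3}\qquad\text{at }\omega=\omega_c .\tag{9}
$$

Coherent light of the same flux gives only order $N^2$, so the collective enhancement is already present at threshold. Intuitively, the spin escapes from the marginal fixed point at a rate of order $\kappa N^{2/3}$, and each excursion changes the count by order $N$. The proof does not use this picture.

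*Stationary regime.* For all $0<r<1$ (Appendix C),

$$
\left|\frac{f_\varphi}{4\omega^2/\kappa}-1\right|\lesssim s^{5/2}e^{-s(1-r)^{3/2}} .\tag{10}
$$

The Holstein-Primakoff value of Ref. [9] is therefore exponentially accurate at fixed $r<1$.

At fixed $\omega/\omega_c$, the asymptotic exponent is thus $2$ below threshold, $8/3$ at threshold and $4$ above. The fitted values $2.84$ and $3.92$ in Ref. [9] are effective finite-size exponents.

## IV. Pulsed drive protocol

A strong continuous drive rotates the spin and averages away most of the fluctuations of the intensity $S_+S_-\simeq\mathbf S^2-S_z^2$. A $\pi$ pulse also counteracts the superradiant drift, but leaves $S_z^2$ unchanged.

We therefore apply $\pi$ pulses about the $x$ axis, separated alternately by $p\tau$ and $(1-p)\tau$. We take the limit of short pulses and then $\tau\to0$, at fixed $N$. Like Eq. (5), this is a strong-drive limit. For equal spacing, $p=1/2$, we find for every $N$ (Appendix F)

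$$
f_\varphi=\kappa N(N+2)\left[\frac{2(N-1)(N+3)}{135}+\frac23\right].\tag{11}
$$

The collective term of Eq. (5) is exactly doubled, at the same mean flux.

A small imbalance gives a further gain, because it couples the intensity to the more slowly relaxing polarization $S_z$. For $p/(1-p)=e^{2/s}$,

$$
\liminf_{N\to\infty}\frac{f_\varphi}{\kappa N^4}\ge\frac{(7-6\coth2)^2}{8(22\coth2-19)}=0.019705\ldots>\frac{2.66}{135}.\tag{12}
$$

Since $\alpha(r)<1/135$, this source outperforms the BTC at every fixed $\omega/\omega_c$ for large $N$. Together with Eq. (4), the supremum $f_\varphi^{\rm opt}$ over all drives satisfies

$$
\frac1{51}<\liminf_{N\to\infty}\frac{f_\varphi^{\rm opt}}{\kappa N^4}\le\limsup_{N\to\infty}\frac{f_\varphi^{\rm opt}}{\kappa N^4}\le\frac17 .\tag{13}
$$

## V. Conclusions and Outlook

We have shown that $N^4$ is the best scaling obtainable from coherently driven emitters with collective decay, and that pulsed driving improves on the BTC. We have also established the critical exponent $8/3$ and the crossover into the time crystal regime. Exceeding $N^4$ requires going beyond Eq. (1), for example through interactions or feedback.

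We have not determined the sharp constant in Eq. (13), the prefactor in Eq. (9), or the narrow crossover between Eqs. (8) and (10). Our results concern lossless light and ideal collective decay. It would be useful to adapt the absorbers of Refs. [10,11] to the pulsed source and to study its sensitivity to loss.

## Appendix A: Variance of the photon count

We set $\kappa=1$ and write $d=N+1=2s$, $I=S_+S_-$ and $\Phi=\langle I\rangle$. Note that $0\le I\le s^2$. We use $\mathrm{Cov}(A,B)=\mathrm{Re}\langle AB\rangle-\langle A\rangle\langle B\rangle$, the standard deviation $\Delta A$, and $|A|^2=A^\dagger A$.

Let $X_t$ solve $-\partial_tX_t=\mathcal L_t^\dagger X_t+I$ with $X_T=0$. Its expectation is the mean number of photons emitted after time $t$. The quantum regression theorem gives

$$
\langle\Lambda(\Lambda-1)\rangle=2\int_0^T\langle S_+X_tS_-\rangle_t\,dt,\qquad\langle\Lambda\rangle^2=2\int_0^T\Phi_t\langle X_t\rangle_t\,dt .
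$$

Hence

$$
\mathrm{Var}\,\Lambda=\int_0^T\Big[\Phi_t+2\,\mathrm{Cov}_t(X_t,I)+2\,\mathrm{Re}\langle S_+[X_t,S_-]\rangle_t\Big]dt .\tag{A1}
$$

For Hermitian $X$, one has $\mathcal L^\dagger(X^2)-\{X,\mathcal L^\dagger X\}=|[X,S_-]|^2$. Therefore

$$
\partial_t(\Delta X_t)^2=\langle|[X_t,S_-]|^2\rangle_t-2\,\mathrm{Cov}_t(X_t,I).
$$

Since $X_T=0$, integration gives $\int\langle|[X_t,S_-]|^2\rangle\le2\int\mathrm{Cov}(X_t,I)$. The Cauchy-Schwarz inequality in Eq. (A1) then yields

$$
\sqrt{\mathrm{Var}\,\Lambda}\le s\sqrt T+\Big(2\int_0^T\mathrm{Cov}_t(X_t,I)\,dt\Big)^{1/2}.\tag{A2}
$$

For a constant drive, let $X$ be a Hermitian solution of $\mathcal L^\dagger X=\Phi-I$, with stationary expectations. It exists because of the gap proved below. The same identities give, for $V=f_\varphi/4$,

$$
V=\big\langle|S_-+[X,S_-]|^2\big\rangle,\qquad\big\langle|[X,S_-]|^2\big\rangle=2\,\mathrm{Cov}(X,I).\tag{A3}
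$$

## Appendix B: Contraction identity and the bound for an arbitrary drive

### 1. Multipole decomposition

Let $T_{kq}$, with $0\le k\le N$ and $|q|\le k$, be the spherical tensor operators, orthonormal under $(\cdot,\cdot)$. They are eigenoperators of $\mathcal J^2$ and $\mathcal M$, with eigenvalues $k(k+1)$ and $M_{kq}=k(k+1)-q^2\ge k$. This basis has been used for the BTC in Ref. [14].

Define $\mathcal A_a=\{S_a,\cdot\,\}/2$, so that $[\mathcal J_a,\mathcal A_b]=i\varepsilon_{abc}\mathcal A_c$. Left and right multiplication by $S_a$ are $\mathcal A_a\pm\mathcal J_a/2$. Inserting these into $\frac12(S_+[A,S_-]+[S_+,A]S_-)$ gives

$$
\mathcal L^\dagger=-\tfrac12\mathcal M+\mathcal B+i\boldsymbol\Omega\cdot\boldsymbol{\mathcal J},\qquad
\mathcal B=i(\mathcal A_x\mathcal J_y-\mathcal A_y\mathcal J_x)=\tfrac12[\mathcal J^2,\mathcal A_z]-\mathcal A_z .\tag{B1}
$$

The vector operator $\boldsymbol{\mathcal A}$ obeys $\boldsymbol{\mathcal A}\cdot\boldsymbol{\mathcal J}=0$. By the Wigner-Eckart theorem, $\mathcal A_z$ therefore changes $k$ by exactly one, with

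$$
(T_{kq},\mathcal A_zT_{k-1,q})=\gamma_kb_{kq},\qquad b_{kq}=\sqrt{\frac{k^2-q^2}{4k^2-1}},\qquad\gamma_k=\sqrt{s^2-\frac{k^2}4}.\tag{B2}
$$

The value of $\gamma_k$ follows from $q=0$, where the $T_{k0}$ are the discrete Chebyshev polynomials in $S_z$ and Eq. (B2) is their recurrence. We set $\gamma_k=0$ for $k\ge d$. Then

$$
\mathcal BT_{kq}=k\,\gamma_{k+1}b_{k+1,q}\,T_{k+1,q}-(k+1)\,\gamma_kb_{kq}\,T_{k-1,q}.\tag{B3}
$$

The two matrix elements of $\mathcal J^2\mathcal B$ between ranks $k$ and $k+1$ are $\pm k(k+1)(k+2)\gamma_{k+1}b_{k+1,q}$. Thus $\mathcal J^2\mathcal B$ is anti-Hermitian. So is $i\mathcal J^2\,\boldsymbol\Omega\cdot\boldsymbol{\mathcal J}$, which proves Eq. (3). In particular, $(A,\mathcal J^2A)$ decays at least as $e^{-t}$ under the adjoint evolution, which gives the gap.

### 2. Norm estimates

For $A=\sum A_{kq}T_{kq}$, define

$$
\|A\|_\sigma^2=\sum(k+1)^{2\sigma}|A_{kq}|^2,\qquad\|A\|_*^2=(A,\mathcal J^2\mathcal MA).
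$$

Since $M_{kq}\ge k$, we have $|(A,\mathcal J^2B)|\le\|A\|_*\|B\|_{1/2}$. Equation (3) then implies

$$
\mathcal L^\dagger A=\tfrac12\mathcal MW+B+\text{const}\quad\Longrightarrow\quad\|A\|_*\le\|W\|_*+2\|B\|_{1/2}.\tag{B4}
$$

The operator $\sum_qT_{kq}^\dagger T_{kq}$ is rotation invariant and hence equals $2k+1$. In any state, therefore, $\sum_q|\langle T_{kq}\rangle|^2\le2k+1$. For Hermitian $A$, Cauchy-Schwarz gives the operator-norm bound

$$
\|A-A_{00}\|_{\rm op}\le\sqrt\zeta\,\|A\|_*,\qquad\zeta=\sum_{k\ge1}\frac{2k+1}{k^2(k+1)}=1+\frac{\pi^2}6 .\tag{B5}
$$

### 3. Proof of Eq. (4)

Since $I=\mathbf S^2-S_z^2+S_z$, the operator $X^\circ=S_z/2-S_z^2/6$ satisfies $\mathcal MX^\circ=I-I_{00}$. Moreover,

$$
\|X^\circ\|_*^2=\|I-I_{00}\|_0^2=\frac{d^2-1}{12}+\frac{(d^2-1)(d^2-4)}{180}\le\frac{(d+2)^4}{180}.
$$

Equation (3) and the equation of motion for $X_t$ give

$$
\partial_t(X_t,\mathcal J^2X_t)=\|X_t-X^\circ\|_*^2-\|X^\circ\|_*^2 .
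$$

Because $X_T=0$, it follows that $\int_0^T\|X_t-X^\circ\|_*^2\,dt\le T\|X^\circ\|_*^2$.

A standard deviation is at most half the spectral range. Thus $\Delta I\le d^2/8$ and $\Delta X^\circ\le(d+2)^2/48$. Using $\Delta X_t\le\Delta X^\circ+\sqrt\zeta\|X_t-X^\circ\|_*$, we obtain

$$
\frac2T\int_0^T\mathrm{Cov}_t(X_t,I)\,dt\le\frac{d^2(d+2)^2}{4}\left(\frac1{48}+\sqrt{\frac\zeta{180}}\right)\le\frac{d^2(d+2)^2}{28}.
$$

Equation (A2) now gives $F_\varphi\le Td^2(d+2+\sqrt7)^2/7$, which implies Eq. (4).

## Appendix C: Exact relations for a constant drive and the stationary regime

A rotation about $z$, which does not affect the photon count, turns the Hamiltonian into $-gS_y$ with $g=\omega/\kappa=rs$. Then $\mathcal L=\mathcal D[K]$ with $K=S_--g$. The stationary state is [15]

$$
\rho=(K^\dagger K)^{-1}/Z,\qquad Z=\|K^{-1}\|_{\rm HS}^2,
$$

where $\|\cdot\|_{\rm HS}$ is the unnormalized Hilbert-Schmidt norm. It gives $\langle K^\dagger K\rangle=d/Z$ and $\langle K\rangle=-d/(gZ)$. Hence

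$$
\Phi=g^2-d/Z .\tag{C1}
$$

Label the Dicke states by $j=0,\dots,N$, so that $S_-|j\rangle=\sqrt{s^2-(j-s)^2}\,|j-1\rangle$. Expanding $K^{-1}$ in the nilpotent operator $S_-$ gives, for $0\le n\le j$,

$$
(K^{-1})_{j-n,j}=-\frac{\sqrt{P_{jn}}}{g},\qquad(K^{-2})_{j-n,j}=\frac{(n+1)\sqrt{P_{jn}}}{g^2},\qquad P_{jn}=\prod_{i=j-n+1}^{j}\frac{1-(i-s)^2/s^2}{r^2}.\tag{C2}
$$

To prove Eq. (10), let $\delta=d/(g^2Z)$, which is at most one by Eq. (C1). Choose $\langle X\rangle=0$. Equations (B4) and (B5) give $\|X\|_{\rm op}\lesssim s^2$. The stationary form of Eq. (A1) reads

$$
V=\Phi+2\langle S_+XS_-\rangle=g^2(1-\delta)+2\langle K^\dagger XK\rangle+4g\,\mathrm{Re}\langle XK\rangle .
$$

Since $\langle K^\dagger K\rangle=g^2\delta$, we get $|V/g^2-1|\lesssim s^2\sqrt\delta$.

For $r<1$, there are at least $2s\sqrt{1-r}-1$ indices with $|i-s|\le s\sqrt{1-r}$. Each contributes a factor of at least $1/r\ge e^{1-r}$ in Eq. (C2). Thus $g^2Z=\sum P_{jn}\ge e^{2s(1-r)^{3/2}-1}$, and Eq. (10) follows.

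## Appendix D: The time crystal regime

### 1. Functions on the sphere

Let $\mathbf m$ range over the unit sphere with its normalized measure. The Stratonovich-Weyl map $\mathrm{Op}$ [16] sends the orthonormal spherical harmonic of index $(k,q)$ to $T_{kq}$ for $k\le N$, and to zero otherwise. It commutes with rotations. We use the same symbols $\mathcal J_a$, $\mathcal M$ and the same norms for functions, so $\|\cdot\|_\sigma$ becomes a Sobolev norm. The map $\mathrm{Op}$ does not increase these norms.

Multiplication by $m_z$ has matrix elements $b_{kq}$. Replacing $\gamma_k$ by $s$ in Eq. (B3) therefore produces $s(\frac12[\mathcal J^2,m_z]-m_z)=-s\nabla m_z\cdot\nabla$. We obtain the exact relation

$$
\mathcal L^\dagger\mathrm{Op}(w)=\mathrm{Op}\big[(-\tfrac12\mathcal M+s\mathcal V_r+\mathcal E)w\big].\tag{D1}
$$

Here $\mathcal E$ is Eq. (B3) with $\gamma_k-s$ in place of $\gamma_k$, and $\mathcal V_r$ differentiates along the mean-field flow

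$$
\dot m_x=m_z(m_x-r),\qquad\dot m_y=m_zm_y,\qquad\dot m_z=m_z^2-1+rm_x .
$$

We have $|\gamma_k-s|\le\min\{k/2,\,k^2/(4s)\}$. For $k\ge1$, both $kb_{kq}$ and $kb_{k+1,q}$ are $\lesssim\sqrt{M_{kq}}$. It follows that

$$
\|\mathcal Ew\|_{1/2}\lesssim s^{-1}\big(\|\mathcal J_xw\|_{5/2}+\|\mathcal J_yw\|_{5/2}\big),\tag{D2}
$$

$$
\|S_a\mathrm{Op}(w)-s\,\mathrm{Op}(m_aw)\|_0\lesssim\|w\|_1 .\tag{D3}
$$

### 2. Orbit averages

Let $r\ge r_0>1$ and $\nu=\sqrt{r^2-1}$. In the coordinates [5,12,13]

$$
\mathbf n=\frac{(rm_x-1,\;\nu m_y,\;\nu m_z)}{r-m_x},
$$

the flow is a rigid rotation about the $y$ axis at frequency $\nu$. This map and its inverse are smooth, uniformly for $r\ge r_0$.

Write $r-m_x=u\cos\theta$ and $m_y=u\sin\theta$. The angle $\theta\in[-\theta_0,\theta_0]$ is conserved, and $n_y=\nu\tan\theta$. Use $r-m_x=\nu^2/(r+n_x)$ and $m_z/u=n_z\cos\theta/\nu$, together with the fact that $\dot m_z$ averages to zero. The orbit averages are then

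$$
\overline{u^{-1}}=\frac{r\cos\theta}{\nu^2},\qquad\Gamma:=\overline{m_z^2/u^2}=\frac{1-r^2\sin^2\theta}{2\nu^2},\qquad\overline{1-m_z^2}=r^2-r\nu\cos\theta .
$$

On functions of $(m_x,m_y)$, one has $-\mathcal M=m_z^2(\partial_x^2+\partial_y^2)-m_x\partial_x-m_y\partial_y$. For a function $v(\theta)$ this gives

$$
-\mathcal Mv=\frac{m_z^2}{u^2}v''-\frac{r\sin\theta}{u}v',\qquad-\overline{\mathcal Mv}=(\Gamma v')' ,
$$

which is the known orbit diffusion [5,12].

### 3. Control of the error

We use the corrector method of averaging theory. Set $\psi=\sin\theta-\theta\sin\theta_0/\theta_0$ and define $v$ by $\Gamma v'=2r\nu\psi$ and $v(0)=0$.

With $t=\theta/\theta_0$, write $\psi=\theta_0^3t(1-t^2)\psi_1$ and $1-r^2\sin^2\theta=(1-t^2)\psi_2$. The factors $\psi_1$ and $\psi_2$ are analytic in $(t,\theta_0)$, and $\psi_2>0$ for $|t|\le1$ and $0\le\theta_0<\pi/2$. Thus $dv/dt=4r\nu^3\theta_0^4\,t\,\psi_1/\psi_2$. This shows that $v$ is uniformly smooth on the whole sphere, including the fixed points of the flow.

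By construction, $h=-\frac12\mathcal Mv+1-m_z^2$ has the same average $\bar h$ on every orbit. Let $\mathbf n_\phi$ be $\mathbf n$ advanced along its orbit by the angle $\phi$, and put

$$
v_1(\mathbf n)=-\frac1{2\pi\nu}\int_0^{2\pi}\phi\,h(\mathbf n_\phi)\,d\phi .
$$

Then $v_1$ is uniformly smooth and $\mathcal V_rv_1=\bar h-h$. Equations (D1) to (D3) give

$$
\mathcal L^\dagger\mathrm{Op}(s^2v+sv_1)=-I+\text{const}+O(s)
$$

in the norm $\|\cdot\|_{1/2}$. Here we used that $I-s^2\mathrm{Op}(1-m_z^2)$ contains only ranks up to two. Equation (B4) now yields $X=s^2\mathrm{Op}(v)+\text{const}+O(s)$ in $\|\cdot\|_0$.

Next, $\|gK^{-1}\|_{\rm op}\le(1-1/r_0)^{-1}$. Applying Eq. (D3) twice gives $g^{-2}K^\dagger K\,\mathrm{Op}(r^2/u^2)=1+O(1/s)$. Hence $g^2(K^\dagger K)^{-1}=\mathrm{Op}(r^2/u^2)+O(1/s)$ in $\|\cdot\|_0$.

The area element is $u\,du\,d\theta/|m_z|$, and $\dot u=m_zu$. The density $u^{-2}$ is therefore uniform in $\theta$ and in time along each orbit. Using Eq. (D3) again and integrating by parts,

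$$
\frac{2\,\mathrm{Cov}(X,I)}{s^4}=-\frac{r\nu}{\theta_0}\int_{-\theta_0}^{\theta_0}v\psi'\,d\theta+O(1/s)=\frac{4r^2\nu^2}{\theta_0}\int_0^{\theta_0}\frac{\psi^2}{\Gamma}\,d\theta+O(1/s).
$$

The last integral term equals $4\alpha(r)$. By Eq. (A3), $V=2\,\mathrm{Cov}(X,I)+O(s^3)$, which proves Eq. (6).

Finally, for $0\le t\le1$ we have $0\le\psi\le\theta_0^3t(1-t^2)/6$ and $\sin^2\theta_0-\sin^2\theta\ge(1-t^2)\theta_0\sin\theta_0\cos\theta_0$. Together with $\sin\theta_0/\theta_0\ge\sqrt{\cos\theta_0}$, these give

$$
135\,\alpha\le\theta_0^5\cos^3\theta_0/\sin^5\theta_0\le\sqrt{\cos\theta_0}<1 .
$$

The limit $r\to\infty$ follows by expanding in $\theta_0$. The limit $r\to1$ follows from $\int_0^{\pi/2}(\tan\theta-2\theta/(\pi\cos\theta))^2d\theta=8\ln2/\pi-\pi/2$.

## Appendix E: The critical window

Throughout, $r$ and $\epsilon$ are as in Eq. (8) and $N$ is large. Note that $s\epsilon^{3/2}\ge1$, $\epsilon\le1$ and $|r-1|\lesssim\epsilon$.

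### 1. Reduction to a matrix norm

Since $\mathcal L^\dagger S_z=gS_x-I$, the operator $Y=X-S_z$ solves $\mathcal L^\dagger Y=\Phi-gS_x$. Also $S_-+[X,S_-]=[Y,K]$. Equation (A3) becomes

$$
V=\|Q\|_{\rm HS}^2/Z,\qquad Q=[Y,K]K^{-1}.\tag{E1}
$$

The Hermitian part $R=(Q+Q^\dagger)/2$ is known exactly, because $\mathcal L^\dagger Y=K^\dagger RK$. With Eq. (C1),

$$
R=-\frac dZ\,(K^\dagger)^{-1}K^{-1}-\frac g2\big[K^{-1}+(K^\dagger)^{-1}\big],\qquad\|R\|_{\rm HS}\le d+g\sqrt Z .\tag{E2}
$$

### 2. Estimates on $K^{-1}$

Let $x=j-s-(n-1)/2$. The indices in Eq. (C2) satisfy $\sum(i-s)^2=nx^2+(n^3-n)/12$. Hence

$$
P_{jn}\le\exp\left[-2n\ln r-\frac{nx^2}{s^2}-\frac{n^3-n}{12s^2}\right]\lesssim e^{-n\epsilon-nx^2/s^2}.\tag{E3}
$$

For $\epsilon=r-1$, the last step uses $2\ln r\ge\epsilon$. For $\epsilon=s^{-2/3}$, it uses $2\ln r\ge-4a\epsilon$ and $t^3/12-4at\ge t-\text{const}$, with $t=n\epsilon$.

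Conversely, $P_{jn}\gtrsim1$ whenever $n\le1/(4\epsilon)$ and $|j-s|\le s\sqrt\epsilon/4$. There are $\gtrsim s\epsilon^{-1/2}$ such pairs.

Summing $e^{-nx^2/s^2}$ over $j$ gives $\lesssim s(n+1)^{-1/2}$. With an extra factor $x^2$ it gives $\lesssim s^3(n+1)^{-3/2}$. The eigenvalue of $S_z$ in row $j-n$ is $x-n/2$. Summing over $n$, we find

$$
Z\asymp s^{-1}\epsilon^{-1/2},\qquad\|S_zK^{-2}\|_{\rm HS}^2\lesssim s^{-1}\epsilon^{-3/2}+s^{-3}\epsilon^{-9/2}\lesssim s^{-1}\epsilon^{-3/2}.\tag{E4}
$$

### 3. Lower bound

The relations $[K,K^\dagger]=-2S_z$ and $[K,S_z]=S_-$ give

$$
\mathcal L(K^{-2})=-\tfrac12K^{-2}[K,[K,K^\dagger]]K^{-1}=S_-K^{-3}=[K,K^{-1}S_zK^{-2}] .
$$

Multiply by $Y$ and take the trace:

$$
\mathrm{Tr}(QS_zK^{-2})=\mathrm{Tr}\big[(\Phi-gS_x)K^{-2}\big]=\frac d{g^2}\left(\Phi-\frac{N(N+2)}6\right).
$$

The last equality follows by expanding $K^{-2}$ in $S_-$. Cauchy-Schwarz and Eq. (E1) then give

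$$
V\ge\frac{d^2\,[\Phi-N(N+2)/6]^2}{g^4Z\,\|S_zK^{-2}\|_{\rm HS}^2}.\tag{E5}
$$

By Eqs. (C1) and (E4), $\Phi=s^2[r^2-O(\sqrt\epsilon)]$. The bracket in Eq. (E5) therefore exceeds $s^2/4$ when $\epsilon$ is below a small constant $\epsilon_0$. In that case $V\gtrsim s^4\epsilon^2$. For $1+\epsilon_0\le r\le2$, the same bound follows from Eq. (6).

### 4. Upper bound on $\|Y\|_*$

We construct a trial solution from the flow at $r=1$. Put $\eta=1-m_x$ and $u=(\eta^2+m_y^2)^{1/2}$, so that $u^2+m_z^2=2\eta$. Then $\mathcal V_1\eta=m_z\eta$, $\mathcal V_1u=m_zu$ and $\mathcal V_1m_z=m_z^2-\eta$. Consequently,

$$
w_0=-\frac{2\eta}{u}\arctan\frac{m_z}{u}\qquad\text{satisfies}\qquad\mathcal V_1w_0=\eta .
$$

We remove its singularity at $u=0$ by setting $w=\chi(u/\epsilon)w_0$. Here $\chi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$.

Let $\Sigma_\beta$ be the class of functions whose $n$th derivatives are bounded by $C_nu^{\beta-n}$, uniformly in $\epsilon$. Indices add under multiplication. Since $|m_z|\le\sqrt{2u}$, the chain rule gives

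$$
\eta,\,m_y,\,u\in\Sigma_1,\qquad u^{-1}\in\Sigma_{-1},\qquad m_z\in\Sigma_{1/2},\qquad\arctan(m_z/u),\,\chi(u/\epsilon)\in\Sigma_0 .
$$

For $b=x,y$, the rotation generator $\mathcal J_b$ maps $\eta$ and $m_y$ to multiples of $m_z$. Hence $\mathcal J_bu\in\Sigma_{1/2}$. From

$$
\mathcal J_bw_0=-2\arctan(m_z/u)\,\mathcal J_b(\eta/u)-\mathcal J_bm_z+(m_z/u)\,\mathcal J_bu
$$

we conclude that $\mathcal J_bw\in\Sigma_{-1/2}$.

The region $u\le U$ has area $\lesssim U^{3/2}$. A function in $\Sigma_\beta$ supported where $u\asymp U$ thus has $\|\cdot\|_\sigma\lesssim U^{\beta-\sigma+3/4}$. This is immediate for integer $\sigma$ and follows for other $\sigma\ge0$ by interpolation. Summing over a smooth dyadic partition of $u\ge\epsilon$ gives

$$
\|\mathcal J_bw\|_\sigma\lesssim\epsilon^{1/4-\sigma}\qquad(\sigma>1/4).
$$

In particular, $\|w\|_*\lesssim\epsilon^{-3/4}$. By Eq. (D2), $\|\mathcal Ew\|_{1/2}\lesssim s^{-1}\epsilon^{-9/4}$.

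The remaining residual is

$$
\mathcal V_rw-\eta=m_zw_0\frac u\epsilon\chi'-(1-\chi)\eta-i(r-1)\mathcal J_yw .
$$

Each term has $\|\cdot\|_{1/2}\lesssim\epsilon^{3/4}$. The first lies in $\Sigma_{1/2}$ and is supported where $u\asymp\epsilon$. The second is bounded, with bounded gradient, on a region of area $\lesssim\epsilon^{3/2}$. The third is bounded by $|r-1|\epsilon^{-1/4}$.

Now take $W=r\gamma_1\mathrm{Op}(w)$. Since $S_x=\gamma_1\mathrm{Op}(m_x)$, Eq. (D1) gives

$$
\mathcal L^\dagger(Y-W)=\tfrac12\mathcal MW-r\gamma_1\mathrm{Op}\big[s(\mathcal V_rw-\eta)+\mathcal Ew\big]+\text{const}.
$$

Equation (B4) and $s\epsilon^{3/2}\ge1$ yield

$$
\|Y\|_*\lesssim s\big(\epsilon^{-3/4}+s\epsilon^{3/4}+s^{-1}\epsilon^{-9/4}\big)\lesssim s^2\epsilon^{3/4}.\tag{E6}
$$

### 5. Upper bound on the QFI

Let $G=[Y,K]=-\mathcal J_-Y$. It is traceless, and $\mathcal J_+\mathcal J_-\le2\mathcal M$. Since $(\mathcal J_zG)_{ij}=(i-j)G_{ij}$,

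$$
\sum_{i,j}\big[1+(i-j)^2\big]|G_{ij}|^2\le d\,(G,\mathcal J^2G)\le2d\,\|Y\|_*^2 .
$$

From $Q=GK^{-1}$ and $P_{jn}\lesssim1$, we have $|Q_{i,i-l}|\lesssim g^{-1}\sum_{l'\ge l}|G_{i,i-l'}|$ for $l\ge0$. We apply to each row the Hardy-Copson inequality [17], valid for $y_l\ge0$:

$$
\sum_{l\ge0}\Big(\sum_{l'\ge l}y_{l'}\Big)^2\le4\sum_{l\ge0}(l+1)^2y_l^2 .
$$

With Eq. (E6), this gives

$$
\sum_{j\le i}|Q_{ij}|^2\lesssim g^{-2}d\,\|Y\|_*^2\lesssim s^3\epsilon^{3/2}.
$$

The other triangle of $Q$ is fixed by $Q_{ij}=2R_{ij}-Q_{ji}^*$. Equations (E1), (E2) and (E4) finally give

$$
V\lesssim\frac{s^3\epsilon^{3/2}+d^2}{Z}+g^2\lesssim s^4\epsilon^2 .
$$

This completes the proof of Eq. (8).

## Appendix F: The pulsed drive

In the frame that follows the pulses, the jump operator alternates between $S_-$ and $S_+$. Both kinds of jump emit a photon. The variance rate is the second derivative, with respect to a counting field, of $\tau^{-1}$ times the logarithm of the leading eigenvalue of the one-period propagator.

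As the pulses shorten and $\tau\to0$, the effective generator converges, analytically in the counting field, to that of $p\mathcal D[S_-]+(1-p)\mathcal D[S_+]$. Equation (3) holds for both dissipators, so the leading eigenvalue remains simple. The variance rate therefore converges as well.

The Dicke populations of the limiting generator form a birth-death chain. The rate for $j\to j-1$ is $pj(d-j)$, and the reverse rate is $(1-p)j(d-j)$. The chain is reversible, with stationary distribution $\pi_j\propto[(1-p)/p]^j$. Denote its rates by $w_{jj'}$, its total jump rate by $I_j$, and put

$$
D(h)=\sum_{j,j'}\pi_jw_{jj'}(h_{j'}-h_j)^2 .
$$

Let $X$ solve $\sum_{j'}w_{jj'}(X_{j'}-X_j)=\Phi-I_j$. Equation (A3), summed over both channels, gives

$$
V=\sum_{j,j'}\pi_jw_{jj'}(1+X_{j'}-X_j)^2=\Phi+D(X).
$$

The cross term vanishes by detailed balance. The bilinear form associated with $D$ obeys $D(X,h)=2\,\mathrm{Cov}(I,h)$. Hence, for every nonconstant $h$,

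$$
D(X)=2\,\mathrm{Cov}(I,X)\ge\frac{4\,\mathrm{Cov}(I,h)^2}{D(h)} .\tag{F1}
$$

For $p=1/2$, the distribution is uniform, $I=\mathbf S^2-S_z^2$, and the generator is $-\mathcal J^2/2$ on populations. Thus $X=-S_z^2/3$ and

$$
V=\frac{d^2-1}6+\frac{(d^2-1)(d^2-4)}{270},
$$

which is Eq. (11).

For $p/(1-p)=e^{2/s}$, the variable $z=-S_z/s$ has limiting density proportional to $e^{2z}$ on $[-1,1]$, and $I=s^2(1-z^2)+O(s)$. With $c=\coth2$, the limiting moments are

$$
\langle z\rangle=c-\tfrac12,\qquad\langle z^2\rangle=\tfrac32-c,\qquad\langle z^3\rangle=\tfrac52c-\tfrac94,\qquad\langle z^4\rangle=\tfrac{11}2-5c .
$$

For $h=z^2+z$, convergence of Riemann sums gives

$$
\frac{\mathrm{Cov}(I,h)}{s^2}\to-\frac{7-6c}4,\qquad D(h)\to\big\langle(1-z^2)(2z+1)^2\big\rangle=\frac{22c-19}2 .
$$

Inserting these limits into Eq. (F1), with $f_\varphi=4V$ and $s\simeq N/2$, proves Eq. (12).
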